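\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\twr}{twr}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Sharp bounds for the universality of vector sequences and of Tverberg partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
P\'or proved that every long enough sequence of points in strong general position in $\rr^d$ has a subsequence of length $n=(r-1)(d+1)+1$ whose Tverberg partitions are exactly the rainbow partitions. We show that $O_d(r)$ points in ordinary general position suffice. Suppose next that we ask for $m$ terms, any $n$ of which have this property. For $d\ge2$, $r\ge3$ and $m\ge C_dr$, the number of points needed is a tower of height $d+1$ in $\Theta_d(m)$. This is one exponential more than for Radon partitions. In the plane we find the order of growth for all $m$ and $r\ge3$. We also determine the order of the Ramsey function in P\'or's theorem on pseudo-geometric vector sequences.
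\end{abstract}

\section{Introduction and main results}

A property of sequences is called {\sl universal} if every sufficiently long sequence in general position has a subsequence of any prescribed length with that property. This paper determines how long is sufficient for two universal properties discovered by P\'or~\cite{Por}. The classical examples are due to Erd\H os and Szekeres~\cite{ESz}. Any $(m-1)^2+1$ distinct numbers contain a monotone subsequence of length $m$, and any $4^m$ points in general position in the plane contain $m$ points in convex position. In higher dimensions the answers are towers, so we set $\twr_1(x)=x$ and $\twr_{j+1}(x)=2^{\twr_j(x)}$. Logarithms are to base $2$, and $[m]=\{1,\dots,m\}$. The letters $c,C$ denote positive constants which depend only on the dimension unless we say otherwise.

A sequence in $\rr^D$ is a {\sl vector sequence in general position} if any $D$ of its terms are linearly independent. A sequence of positive numbers is {\sl $q$-increasing} if the quotient of each term by the preceding one exceeds $q$.

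\begin{definition}
A vector sequence is $q$-pseudo-geometric if all its coordinates are positive and, for any two coordinate sequences, one of their two quotients is $q$-increasing.
\end{definition}

Let $V(D,m,q)$ be the least $N$ such that every vector sequence of length $N$ in general position in $\rr^D$ has a subsequence of length $m$ which some invertible lower triangular matrix maps to a $q$-pseudo-geometric sequence. This number is finite by a result of Rosenthal~\cite{Ros} for $D=2$, and by \cite[Theorem~1.3]{Por} in general. For $D=2$ and fixed $q$ it is exponential in $m$, see \cite{BuMa,JiTo}. Our first result gives its order in every dimension.

\begin{theorem}\label{th:seq}
For every $D\ge2$ there are $c,C>0$ such that, for all $q\ge2$ and $m\ge C$,
\[
\twr_D(cm\log q)\le V(D,m,q)\le \twr_D(Cm\log q).
\]
The lower bound remains true if arbitrary invertible matrices are allowed.
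\end{theorem}

We turn to Tverberg partitions. Points of $\rr^d$ are in {\sl general position} if any $d+1$ of them are affinely independent. A partition of a point sequence into $r$ classes is a {\sl Tverberg partition} if the convex hulls of the classes have a common point. By Tverberg's theorem~\cite{Tver}, every sequence of length
\[
n=n(r,d)=(r-1)(d+1)+1
\]
has one. For $t\in[d+1]$ the {\sl block} $B_t\subset[n]$ consists of the $r$ integers from $(t-1)(r-1)+1$ to $t(r-1)+1$. The $d$ positions $t(r-1)+1$, $t\in[d]$, belong to two blocks each. We call them {\sl special}.

\begin{definition}
A partition of a sequence of length $n$ into $r$ classes is rainbow if each class has exactly one position in each block.
\end{definition}

For $m\ge n$, let $N(d,m,r)$ be the least $N$ such that every sequence of $N$ points in general position in $\rr^d$ has a subsequence of length $m$ with the following property: for any $n$ of its terms, taken in order, the Tverberg partitions are exactly the rainbow partitions.

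When $r=2$ the only rainbow partition is the alternating one. The property then says that the subsequence is {\sl order-type homogeneous}, that is, all its $(d+1)$-tuples have the same orientation. For $d\ge2$ it is known that $N(d,m,2)=\twr_d(\Theta(m))$. The upper bound is due to Suk~\cite{Suk}. The lower bound combines the work of Eli\'a\v s, Matou\v sek, Rold\'an-Pensado and Safernov\'a~\cite{EMRS} with that of B\'ar\'any, Matou\v sek and P\'or~\cite{BMP}.

For general $r$, Bukh, Loh and Nivasch~\cite{BLN} conjectured that the rainbow partitions are universal, and they settled the planar case. P\'or proved the conjecture for sequences in strong general position \cite[Theorems~1.6 and~1.7]{Por}. His proof uses Ramsey's theorem for hypergraphs once for every coordinate. Even for $m=n$ this leads to a tower in $r$ whose height is of order $d^2$. The general bound for semialgebraic relations~\cite{CFPSS} gives height $n-1$. We know of no better earlier bounds for $r\ge3$. Here are our main results. We assume $d\ge2$, since on the line any monotone subsequence will do.

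\begin{theorem}\label{th:upper}
For every $d\ge2$ there is $C$ such that, for all $r\ge2$ and $k\ge0$,
\[
N(d,n+k,r)\le r\cdot\twr_{d+1}(C(k+1)).
\]
In particular, $N(d,n,r)=\Theta_d(r)$.
\end{theorem}

\begin{theorem}\label{th:lower}
For every $d\ge2$ there are $c,C>0$ such that, for all $r\ge3$ and $k\ge Cr$,
\[
N(d,n+k,r)\ge r\cdot\twr_{d+1}(ck).
\]
When $d=2$ it is enough that $k\ge C$.
\end{theorem}

So the number of points in P\'or's universality theorem is linear in $r$, and strong general position is not needed. For $r\ge3$ and $m\ge Cr$ we have
\[
N(d,m,r)=\twr_{d+1}(\Theta(m)),
\]
with constants independent of $r$. Passing from two classes to three thus costs exactly one exponential, and further classes do not raise the tower. In the plane,
\[
N(2,3r-2+k,r)=r\cdot2^{2^{\Theta(k+1)}}
\]
for all $r\ge3$ and all $k$ above an absolute constant, while bounded $k$ gives $\Theta(r)$. One range remains open: for $d\ge3$ and large $k<Cr$ we do not know whether Theorem~\ref{th:upper} is sharp. The examples for Theorem~\ref{th:lower} survive small perturbations, so they may be taken in strong general position.

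Several ingredients come from earlier work. Deducing the Tverberg theorem from the theorem on vector sequences is P\'or's plan. Selecting points one at a time and then projecting from the last one is the method of Erd\H os and Rado, used geometrically in \cite{CFPSS,Suk}. The stepping-up construction is that of \cite{CFPSS,EMRS}, and the planar example exploits the six-point predicate of \cite{BLN}.

Sections~\ref{sec:prep} and~\ref{sec:seq} prove the upper bound of Theorem~\ref{th:seq}. Section~\ref{sec:model} gives a short criterion for the Tverberg partitions to be the rainbow ones, which replaces the analysis of dominant monomials in~\cite{Por}. Theorem~\ref{th:upper} is proved in Section~\ref{sec:upper} and Theorem~\ref{th:lower} in Sections~\ref{sec:plane} and~\ref{sec:step}. The lower bound of Theorem~\ref{th:seq} is in Section~\ref{sec:seqlower}.

\section{Preparations for the proof of Theorem~\ref{th:seq}}\label{sec:prep}

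Let $a_1,\dots,a_m\in\rr^D$. A {\sl $q$-chain} on this sequence is a list $f_1,\dots,f_s$ of linear functionals, none of them vanishing at any $a_i$, such that $|f_{t+1}(a_i)/f_t(a_i)|$ is $q$-increasing in $i$ for each $t<s$. The chain is {\sl full} if $s=D$. It remains a $q$-chain when we pass to a subsequence or multiply the terms by nonzero scalars. It becomes a $q^j$-chain when we keep every $j$th term. The coordinates of a $q$-pseudo-geometric sequence, suitably ordered, form a full $q$-chain.

\begin{lemma}\label{l:diag}
If $f_1,\dots,f_D$ is a $q$-chain with $q\ge2D!$ and $i_1<\dots<i_D$, then
\[
\frac12\le\frac{\det\big(f_t(a_{i_s})\big)_{t,s}}{f_1(a_{i_1})\cdots f_D(a_{i_D})}\le\frac32 .
\]
\end{lemma}

\begin{proof}
Exchanging two entries of a permutation that are out of order multiplies the absolute value of its term in the determinant by more than $q$. So each of the $D!-1$ other terms is at most $1/q$ times the diagonal term in absolute value.
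\end{proof}

\begin{lemma}\label{l:triang}
There is $C=C(D)$ such that the following holds for all $q\ge2$ and $m\ge1$. If a sequence of length $Cm$ has a full $Cq$-chain, then some invertible lower triangular matrix maps $m$ of its terms to a $q$-pseudo-geometric sequence.
\end{lemma}

\begin{proof}
Let $C$ be large. The chain $f_1,\dots,f_D$ is a basis of the dual space by Lemma~\ref{l:diag}. Consider a functional $g=\sum c_tf_t\ne0$. The absolute value of the quotient of two nonzero summands is monotone along the sequence, and it lies in $[1/(2D),2D]$ for at most one term. Hence every run of $\ell$ consecutive terms contains a run of at least $\ell/D^2-1$ terms on which one summand $c_tf_t$ exceeds all others by a factor $2D$. There $g/(c_tf_t)\in[1/2,3/2]$, and we say that $g$ has {\sl type} $t$.

Let $x_1,\dots,x_D$ be the coordinate functionals. We construct $g_1,\dots,g_D$ with distinct types $\tau_1,\dots,\tau_D$ on nested runs. To get $g_s$, subtract from $x_s$ multiples of $g_1,\dots,g_{s-1}$, in this order, to make the coefficients of $f_{\tau_1},\dots,f_{\tau_{s-1}}$ vanish. Then $g_s\ne0$, and on a shorter run it has a new type $\tau_s$. The matrix with rows $g_s$ is lower triangular and invertible. On the last run, $|g_s/g_{s'}|$ is $(Cq/9)$-increasing whenever $\tau_s>\tau_{s'}$. Finally, keep the terms with the most frequent sign pattern of $g_1,\dots,g_D$, and change the signs of the rows accordingly. Altogether only a constant factor in length is lost.
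\end{proof}

The next lemma treats many functions at once, at a cost that is polynomial in $K$.

\begin{lemma}\label{l:triple}
Given $0<\eps<1<q$, there is an integer $C=C(\eps,q)$ with the following property. Let $K\ge2$, and let $Y$ be a family of at most $s$ injective real functions on an ordered set with at least $K^{Cs^2}$ elements. Then one of the following holds.
\begin{itemize}
\item[(i)] There are $p<u<v$ with $|y(u)-y(v)|\le\eps|y(p)-y(u)|$ for all $y\in Y$.
\item[(ii)] For some $y\in Y$ and $c\in\rr$, the function $|y-c|$ is $q$-increasing on a subsequence of length $K$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\eta=\eps/(7q)$ and $R=\lceil2/(\eps\eta)\rceil$. Split the set into $K^s$ consecutive groups, each with more than $(3RK^s)^s$ elements. We choose a pair $u_\beta<v_\beta$ in group $\beta$, starting with the last group and moving backwards. Once a pair is chosen, put $w_{y,\beta}=|y(u_\beta)-y(v_\beta)|>0$, and divide the interval with center $y(u_\beta)$ and radius $w_{y,\beta}/\eps$ into $R$ equal pieces. Each piece has length at most $\eta w_{y,\beta}$.

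When group $\beta$ is reached, the endpoints of the pieces made so far for $y$ cut the line into at most $3RK^s$ half-open cells. By the pigeonhole principle we can choose $u_\beta,v_\beta$ so that $y(u_\beta)$ and $y(v_\beta)$ lie in the same cell for every $y\in Y$.

Suppose (i) fails, and let $\beta<\gamma$. Considering the triple $u_\beta,u_\gamma,v_\gamma$, we find $y\in Y$ with
\[
|y(u_\beta)-y(u_\gamma)|<w_{y,\gamma}/\eps,\quad\text{and therefore}\quad w_{y,\beta}\le\eta w_{y,\gamma}.
\]
Color the pair $\beta\gamma$ by such a $y$. There is a monochromatic path $\beta_1<\dots<\beta_K$. Indeed, label each $\beta$ by the numbers of vertices in the longest increasing paths of each color that end at $\beta$. The labels are distinct, and $K^s>(K-1)^s$.

Let $y$ be the color of the path, $w_i=w_{y,\beta_i}$ and $c=y(u_{\beta_1})$. Then $|y(u_{\beta_i})-c|\le(w_2+\dots+w_i)/\eps\le2w_i/\eps$. So at one of $u_{\beta_i},v_{\beta_i}$ we have $w_i/2\le|y-c|\le3w_i/\eps$. Consecutive values of this kind have quotient at least $\eps/(6\eta)>q$, which proves (ii).
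\end{proof}

\section{Proof of Theorem~\ref{th:seq}, the upper bound}\label{sec:seq}

For fixed $q>1$, let $M_D(m)$ be the least $N$ such that every vector sequence of length $N$ in general position in $\rr^D$ has a subsequence of length $m$ with a full $q$-chain. In the next two lemmas $C$ may depend on $q$. The first one is a form of Rosenthal's lemma.

\begin{lemma}\label{l:two}
$M_2(m)\le2^{Cm}$.
\end{lemma}

\begin{proof}
Take a basis $f,g$ of the dual space such that $f$ vanishes at no term. Then $y=g/f$ is injective on the sequence. Put $R=\lceil3q\rceil$. Among $4R^{4m}$ terms there are $2R^{2m}$ on which $y$ is monotone. Let $Y_0$ be the set of their values. By repeatedly dividing an interval into $R$ equal parts, we find $Y_0\supset\dots\supset Y_{2m}$ with $|Y_{j+1}|\ge|Y_j|/R$ and with diameters $0<w_{j+1}\le w_j/R$. Fix $c\in Y_{2m}$. Each $Y_j$ has an element at distance between $w_j/2$ and $w_j$ from $c$, and $m$ of these elements are on the same side of $c$. On the corresponding terms, one of $(f,g-cf)$ and $(g-cf,f)$ is a $q$-chain.
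\end{proof}

\begin{lemma}\label{l:rec}
If $D\ge3$, $q\ge2D!$ and $L=M_{D-1}(m+D)$, then $M_D(m)\le2^{L^C}$.
\end{lemma}

\begin{proof}
Let $\eps=1/(2^{D+2}q)$, and let $C_0=C(\eps,2^Dq)$ be the constant of Lemma~\ref{l:triple}. Put $E=C_0L^{2D}$, $K_D=L$ and $K_s=K_{s+1}^{3LE}$ for $1\le s<D$. Then $K_1\le2^{L^C}$, and we show that $K_1$ terms suffice.

Let $s\le D$ be maximal such that some subsequence $S_0$ of length $K_s$ has a $q$-chain $f_1,\dots,f_s$. We are done if $s=D$, so assume $s<D$. Write $f=f_s$ and $K=K_{s+1}$, and rescale the terms so that $f=1$ on $S_0$. By the maximality of $s$,
\begin{equation}\label{e:max}
\text{no linear functional $g$ has $|g|$ $q$-increasing on $K$ terms of $S_0$.}
\end{equation}

Choose subspaces $\rr f=U_0\subset U_1\subset\dots\subset U_{D-1}$ of the dual space with $\dim U_h=h+1$, such that no nonzero element of $U_h$ vanishes at $h+1$ terms. A generic choice works, by general position. For a set $I$ of $h\le D-1$ terms, there is a nonzero $H_I\in U_h$ vanishing on $I$. It is unique up to a scalar and vanishes at no other term. We take $H_\emptyset=f$. If $h\le D-2$, choose also $G_I\in U_{h+1}\setminus U_h$ vanishing on $I$, and put $y_I=G_I/H_I$ on $S_0\setminus I$. For a term $p\notin I$ we have, up to a scalar,
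\begin{equation}\label{e:pencil}
H_{I\cup\{p\}}=G_I-y_I(p)H_I=H_I\cdot(y_I-y_I(p)).
\end{equation}
In particular $y_I$ is injective.

Put $N_0=K^E$, so that $|S_0|=N_0^{3L}$. We construct terms $b_1,\dots,b_L$ and subsequences $S_0\supset S_1\supset\dots\supset S_L$ with $|S_j|\ge|S_{j-1}|/N_0^3$. The term $b_j\in S_{j-1}$ will precede all of $S_j$, and we shall have
\begin{equation}\label{e:conv}
|y_I(u)-y_I(v)|\le3\eps\,|y_I(b_j)-y_I(v)|
\end{equation}
for all $u,v\in S_j$ and all $I\subset\{b_1,\dots,b_{j-1}\}$ with $|I|\le D-2$. Inequality \eqref{e:conv} shows that $|y_I-y_I(b_j)|$ varies by a factor at most $2$ on $S_j$. By \eqref{e:pencil} and induction on $|I|$, it follows that
\begin{equation}\label{e:flat}
|H_I|\text{ varies by a factor at most $2^{|I|}$ on $S_j$}
\end{equation}
for all $I\subset\{b_1,\dots,b_j\}$ with $|I|\le D-1$.

Suppose $j-1$ steps have been made. There are at most $L^D$ functions $y_I$ to consider in \eqref{e:conv}. Apply Lemma~\ref{l:triple} to them, with ratio $2^Dq$, on any $N_0$ terms of $S_{j-1}$. In case (ii), \eqref{e:flat} would make $|G_I-cH_I|$ $q$-increasing on $K$ terms, contrary to \eqref{e:max}. So any $N_0$ terms contain a triple as in (i). With $\sigma=|S_{j-1}|$, the number of such triples is at least $\binom\sigma3/\binom{N_0}3\ge(\sigma/N_0)^3$. Hence some pair $p<u_0$ begins at least $\sigma/N_0^3$ of them. Let $b_j=p$, and let $S_j$ consist of their third elements. The triangle inequality gives \eqref{e:conv} with the factor $2\eps/(1-\eps)\le3\eps$. This completes the construction.

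Pick $b_\infty\in S_L$. The vectors $b_j-b_\infty$, $j\in[L]$, are in general position in the $(D-1)$-dimensional space $\ker f$. By the definition of $L$, some $m+D$ of them carry a $q$-chain $g_1,\dots,g_{D-1}$. Extend these functionals to $\rr^D$ by setting $g_t(b_\infty)=0$. They now form a $q$-chain on the corresponding $m+D$ terms $b_j$.

Let $I$ consist of the first $D-2$ of these terms, and let $b_j,b_l$ with $j<l$ be two of the others. Write $H=H_{I\cup\{b_\infty\}}$. We have $b_j,b_l\in S_{j-1}$ and $b_l,b_\infty\in S_j$. So \eqref{e:pencil}, \eqref{e:conv} and \eqref{e:flat} give
\[
|H(b_l)|\le3\eps\,2^{D-2}|H(b_j)|.
\]
On the other hand, the determinant of the values of $g_1,\dots,g_{D-1}$ on $I\cup\{a\}$ is a linear functional of $a$ that vanishes on $I\cup\{b_\infty\}$. It is therefore a multiple of $H$. By Lemma~\ref{l:diag} this multiple is nonzero, and the values of $|H/g_{D-1}|$ at $b_j$ and $b_l$ differ by a factor at most $3$. Consequently
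\[
|g_{D-1}(b_l)|\le9\eps\,2^{D-2}|g_{D-1}(b_j)|<|g_{D-1}(b_j)|/q .
\]
As $f=1$ on all terms, $g_1,\dots,g_{D-1},f$ is a full $q$-chain on the last $m$ of them.
\end{proof}

Fix $D$, and use the two lemmas with the ratio $2D!$ in all dimensions up to $D$. Induction gives $M_D(m)\le\twr_D(Cm)$. Now let $q\ge2$ be arbitrary, let $C_1$ be the constant of Lemma~\ref{l:triang}, and put $j=\lceil\log(C_1q)\rceil$. Find $C_1mj$ terms with a full $2D!$-chain, keep every $j$th of them, and apply Lemma~\ref{l:triang}. This proves the upper bound of Theorem~\ref{th:seq}, in fact for all $m\ge1$.

\section{Tverberg partitions and the model sequence}\label{sec:model}

From now on $D=d+1$ and $\eps_0=1/(4D^2)$. We write $\hat p=(1,p)\in\rr^D$ for $p\in\rr^d$, and we measure distances in $\rr^D$ in the maximum norm.

Suppose $d$ terms $x_1,\dots,x_d$ of a sequence are marked, in this order. The {\sl model vector} of $x_t$ is $e_t+e_{t+1}$, where $e_1,\dots,e_D$ is the standard basis. The model vector of an unmarked term preceded by exactly $t-1$ marked terms is $e_t$. In a sequence of length $n$ with the special positions marked, the $i$th model vector is
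\[
u_i=\sum_{t:\,i\in B_t}e_t .
\]
The point of the next lemma is that $\eps_0$ does not depend on $r$.

\begin{lemma}\label{l:model}
Let $p_1,\dots,p_n\in\rr^d$. Suppose that, for some invertible matrix $T$ and numbers $\mu_i>0$, each $a_i=\mu_iT\hat p_i$ is within distance $\eps_0$ of $u_i$. Then the Tverberg partitions of $p_1,\dots,p_n$ are exactly the rainbow partitions.
\end{lemma}

\begin{proof}
A partition is Tverberg if and only if the system
\begin{equation}\label{e:system}
\sum_{i\in A}\lambda_ia_i=z\qquad\text{for every class }A
\end{equation}
has a solution with all $\lambda_i\ge0$ and $z\ne0$.

Suppose there is such a solution, and normalize it so that $\max|z_t|=1$. The coordinates of each $a_i$ add up to at least $1/2$, so $\sum_{i\in A}\lambda_i\le2D$ for every class. With $\gamma=2D\eps_0=1/(2D)$ we get
\[
\Big|z_t-\sum_{i\in A\cap B_t}\lambda_i\Big|\le\gamma\qquad\text{for all $A$ and $t$.}
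\]
In particular all $z_t\ge-\gamma$, so some $z_t$ equals $1$. Whenever $z_t>\gamma$, each of the $r$ classes meets $B_t$, and hence meets it exactly once. If in this case $B_{t'}$ is a neighboring block and $x\in B_t\cap B_{t'}$, then $z_{t'}\ge\lambda_x-\gamma\ge z_t-2\gamma$. Since $1-2d\gamma>\gamma$, the inequality $z_t>\gamma$ spreads to all $t$. So the partition is rainbow.

Conversely, take a rainbow partition. The homogeneous system \eqref{e:system} has $rD$ equations and $n+D=rD+1$ unknowns. So it has a nonzero solution, which we scale so that $\max|\lambda_i|=\max\lambda_i=1$. Each class has at most $D$ elements, exactly one of them in $B_t$. Thus $|z_t-\lambda_i|\le D\eps_0$ for all $i\in B_t$. Consecutive blocks overlap, so any two $\lambda_i$ differ by at most $2D^2\eps_0=1/2$. Hence all $\lambda_i$ are positive, and $z\ne0$ because its coordinate sum is positive.
\end{proof}

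\begin{lemma}\label{l:near}
Mark any $d$ terms of a $q$-pseudo-geometric sequence in $\rr^D$. After an invertible linear map and a positive rescaling of each term, every term is within distance $1/q$ of its model vector.
\end{lemma}

\begin{proof}
Order the coordinates so that they form a $q$-chain. Scale them so that coordinates $t$ and $t+1$ of $x_t$ are equal, for each $t\in[d]$. The quotient of coordinate $t+1$ by coordinate $t$ is then less than $1/q$ before $x_t$ and greater than $q$ after $x_t$. Now divide each term by its largest coordinate.
\end{proof}

\section{Proof of Theorem~\ref{th:upper}}\label{sec:upper}

Let $m=n+k$, and identify each point $p$ with the vector $\hat p$. If $k\ge r-1$, then $m\le(d+2)(k+1)$. In this case Theorem~\ref{th:seq} with $q=1/\eps_0$, followed by Lemmas~\ref{l:near} and~\ref{l:model}, gives the result. We note that the subsequence so obtained works for all $r$ at the same time.

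Assume from now on that $k\le r-2$. We shall find one system of coordinates that suits a positive fraction of the sequence.

Call a subsequence $F=(c_1,x_1,c_2,\dots,x_d,c_D)$ a {\sl frame} if $c_1,\dots,c_D$ is a basis in which each $x_t$ has positive coefficients at $c_t$ and $c_{t+1}$. For a frame there is a unique matrix $T_F$ such that $T_Fc_1=e_1$, each $T_Fc_t$ is a positive multiple of $e_t$, and coordinates $t$ and $t+1$ of $T_Fx_t$ are equal for each $t\in[d]$. Mark $x_1,\dots,x_d$. We say that a term $a$ {\sl fits} $F$ if a positive multiple of $T_Fa$ is within distance $\eps_0$ of the model vector of $a$. This depends only on $a$ and $F$.

\begin{claim}\label{c:fit}
There is $q=q(d)\ge2$ with the following property. If an invertible matrix maps a subsequence to a $q$-pseudo-geometric sequence, then any $2d+1$ of its terms form a frame, and all its terms fit that frame.
\end{claim}

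\begin{proof}
Neither assertion is affected by invertible linear maps or by positive rescaling of terms. By Lemma~\ref{l:near} we may therefore assume that all terms are within distance $1/q$ of their model vectors. The model $(e_1,e_1+e_2,e_2,\dots,e_D)$ is a frame whose matrix is the identity. Being a frame is an open condition, and $T_F$ depends continuously on $F$. So a large enough $q$ works.
\end{proof}

Put $\ell=d(k+1)+2D$ and $N_0=V(D,\ell,q)$. Take a sequence of $N=rN_0^\ell$ points in general position. By Theorem~\ref{th:seq}, $N\le r\cdot\twr_D(C(k+1))$. Any $N_0$ terms contain a subsequence of length $\ell$ satisfying the hypothesis of Claim~\ref{c:fit}. So there are at least $\binom N\ell/\binom{N_0}\ell\ge(N/N_0)^\ell$ such subsequences. Write each of them as
\[
c_1,\ c_1',\ W_1,\ c_2,\ c_2',\ W_2,\ \dots,\ W_d,\ c_D,\ c_D',
\]
where each $W_t$ has $k+1$ terms. By averaging, some choice of the $c_t$ and $W_t$ can be completed in at least $N^D/N_0^\ell$ ways. Fix this choice, and let $S_t$ be the set of terms that occur as $c_t'$ in a completion. Then $\prod|S_t|\ge N^D/N_0^\ell$, so $|S_t|\ge N/N_0^\ell=r$ for every $t$. The sets appear in the order $S_1,W_1,S_2,\dots,W_d,S_D$. By Claim~\ref{c:fit}, every choice of $x_t\in W_t$, $t\in[d]$, gives a frame $(c_1,x_1,\dots,x_d,c_D)$, and all terms of all the sets $S_t$ and $W_t$ fit it.

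Form a subsequence from all the $W_t$, from $r-1$ terms of each of $S_1$ and $S_D$, and from $r-2-k$ terms of each other $S_t$. It has length $m$, and $W_t$ occupies the positions from $t(r-1)+1$ to $t(r-1)+1+k$. If we delete any $k$ terms, the $t$th special term $x_t$ of what remains therefore lies in $W_t$. Lemma~\ref{l:model} applies with the matrix of the corresponding frame. This proves the upper bound. The last assertion of the theorem follows since $N(d,n,r)\ge n$. \qed

\section{Proof of Theorem~\ref{th:lower}, first part}\label{sec:plane}

In this section we treat the plane. For the induction on the dimension we have to allow repeated points. A {\sl $\kappa$-walk} in a sequence $P=(p_1,\dots,p_L)$ is a sequence $p_{j_1},\dots,p_{j_m}$ with $j_1\le\dots\le j_m$ in which no index occurs more than $\kappa$ times. A sequence in $\rr^d$ is {\sl $r$-good} if all rainbow partitions of all its subsequences of length $n(r,d)$ are Tverberg partitions. This property is preserved by reversing the order.

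\begin{lemma}\label{l:pad}
Let $y_1,\dots,y_m\in\rr^d$ be $r$-good and let $2\le r'\le r$. Take a subsequence of length $n(r',d)$ whose special terms have indices $x_1<\dots<x_d$ satisfying $x_1\ge r$, $x_{t+1}-x_t\ge r-1$ and $x_d\le m-r+1$. Then all its rainbow partitions into $r'$ classes are Tverberg partitions.
\end{lemma}

\begin{proof}
There is room to add $r-r'$ unused terms to each block without changing the special terms. Distribute them among $r-r'$ new classes to get a rainbow partition into $r$ classes.
\end{proof}

Our point sequences are indexed by the words $\alpha\in\{0,1\}^L$ in lexicographic order. For two points $y,y'$ let $\delta(y,y')\in[L]$ be the first place where their words differ, and put $\delta(y,y)=\infty$. If $y,y',y''$ come in this order or in the reverse order, then
\begin{equation}\label{e:delta}
\delta(y,y'')=\min\{\delta(y,y'),\delta(y',y'')\}.
\end{equation}
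If moreover the three points are distinct, then $\delta(y,y')\ne\delta(y',y'')$.

\begin{lemma}\label{l:plane}
For every $h\ge1$ there is a sequence $P$ of $2^{2^h}$ points in general position in the plane, with increasing first coordinates, that has the following property. If $r\ge3$ and $\rho\ge\max\{r,\kappa+2\}$, then every $r$-good $\kappa$-walk in $P$ has length less than $3\rho-2+4h$.
\end{lemma}

\begin{proof}
{\bf The construction.} Let $L=2^h$. Regard $1,\dots,L-1$ as the nodes of a complete binary tree with $h$ layers, listed from left to right. Rank the nodes recursively: first the root, then its right subtree, then its left subtree. Let $\pi(t)\in[L-1]$ be the rank of $t$. Then $\pi(u)<\pi(t)$ whenever $u$ is a proper ancestor of $t$, or lies to the right of the whole subtree of $t$. Put $\gamma_t=6^{\pi(t)}$ and $\gamma_0=0$. For a small $\eps>0$ define
\[
s_1=0,\qquad w_1=1,\qquad s_{j+1}=s_j+\eps^{\gamma_j},\qquad w_{j+1}=\eps^{1+\gamma_{j-1}}w_j .
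\]
The point of $P$ with word $\alpha$ is $\sum_{j=1}^L\alpha_jw_j(1,s_j)$. Implied constants below depend only on $h$. For small $\eps$ the first coordinates increase and $s_L\le1$.

For $i<j$ let $\nu(i,j)$ be the node of least depth among $i,\dots,j-1$. It is an ancestor of all the others, so
\begin{equation}\label{e:slope}
s_j-s_i=(1+O(\eps))\,\eps^{\gamma_{\nu(i,j)}}.
\end{equation}
For $i<j<l$, one of $\nu(i,j)$ and $\nu(j,l)$ is a proper ancestor of the other.

Let $y,y',y''$ be distinct points of $P$ in increasing or decreasing order, and put $i=\delta(y,y')$ and $j=\delta(y',y'')$. We claim that
\begin{equation}\label{e:area}
\det(y'-y,y''-y')=(1+O(\eps))\,w_iw_j(s_j-s_i).
\end{equation}
By symmetry assume $i<j$. The determinant is the sum of $w_iw_j(s_j-s_i)$ and of some terms $\pm w_aw_b(s_b-s_a)$ with $a\ge i$, $b\ge j$ and $(a,b)\ne(i,j)$. If $\max\{a,b\}>j$, such a term has absolute value at most $w_iw_{j+1}\le\eps w_iw_j(s_j-s_i)$. Otherwise $i<a\le b=j$, and the same bound follows from $w_a\le\eps w_i$. This proves \eqref{e:area}. In particular $P$ is in general position, and the triple is counterclockwise exactly when $i<j$.

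{\bf The shape of a good walk.} Suppose $y_1,\dots,y_m$ is an $r$-good $\kappa$-walk with $m=3\rho-2+4h$. Consider the intervals of integers
\[
W=[\rho,\rho+2h],\qquad W'=[2\rho-1+2h,\,2\rho-1+4h],
\]
which are exchanged by reversing the walk. Lemma~\ref{l:pad} applies whenever $x_1\in W$ and $x_2\in W'$. Terms whose indices differ by at least $\rho-2$ are distinct points.

Let $b\in W$, $c\in W'$ and $e\in\{m-1,m\}$, and let $a<b$ satisfy $y_a\ne y_b$. For instance, $a=1$ is allowed. By Lemma~\ref{l:pad} with $r'=2$, the segments $y_ay_c$ and $y_by_e$ cross. So $y_ay_by_cy_e$ is a convex quadrilateral. All these quadrilaterals have the same orientation, since we can pass between them by changing one vertex at a time. Reversing the walk if necessary, we may assume that they are counterclockwise. Then \eqref{e:area} gives
\begin{equation}\label{e:spine}
\delta(y_a,y_b)<\delta(y_b,y_c)<\delta(y_c,y_e).
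\end{equation}

Fix $c$ with $c-1,c\in W'$. We use the rainbow partition $\{1,4,7\}$, $\{2,5\}$, $\{3,6\}$ of seven terms, whose special positions are $3$ and $5$.

First we show that no point is repeated in $W$. Suppose $y_i=y_{i+1}$ with $i,i+1\in W$, and apply the partition to the terms with indices $1,i,i+1,c-1,c,m-1,m$. The two segments meet only at $y_i$, so $y_i\in\conv\{y_1,y_{c-1},y_m\}$. This is impossible, as $y_1y_iy_{c-1}y_m$ is a convex quadrilateral.

By \eqref{e:delta} and \eqref{e:spine}, the numbers $j_b=\delta(y_b,y_c)$, $b\in W$, are now strictly increasing, and they are less than $\delta(y_c,y_{m-1})$. Consider the $2h$ nodes $\nu(j_b,j_{b+1})$ with $b,b+1\in W$. Consecutive ones have different depths, and there are only $h$ possible depths. A list of depths that first decreases and then increases has at most $2h-1$ entries. So one of the nodes is deeper than both of its neighbors in the list, and it is then a descendant of both. Let it be $t=\nu(j_i,j_{i+1})$, where $i-1,i+2\in W$.

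{\bf The contradiction.} Denote $y_{i-1},y_i,y_{i+1},y_{i+2},y_c,y_{m-1},y_m$ by $z_1,\dots,z_7$. Denote $j_{i-1},j_i,j_{i+1},j_{i+2},\delta(y_c,y_{m-1})$ by $l_1<\dots<l_5$. Then $\delta(z_a,z_b)=l_a$ for $a<b\le6$. Write $[abe]=\det(z_b-z_a,z_e-z_b)$ and $s_{ab}=s_{l_b}-s_{l_a}$. By \eqref{e:area},
\[
[abe]=(1+O(\eps))\,w_{l_a}w_{l_b}s_{ab}\qquad(a<b<e\le6).
\]
Also $[147]>0$, because $z_1z_4z_5z_7$ is a counterclockwise quadrilateral.

By Lemma~\ref{l:pad}, some point $z=(1-\lambda)z_3+\lambda z_6$ lies both on the segment $z_2z_5$ and in the triangle $z_1z_4z_7$. The first condition gives $\lambda[256]=(1-\lambda)[235]$. The second puts $z$ on the same side of the line $z_1z_4$ as $z_7$, which gives $\lambda[146]\ge(1-\lambda)[134]$. Hence $[235][146]\ge[134][256]$. After cancellation, and using $s_{14}\le1$, $s_{13}\ge s_{12}$ and $s_{25}\ge s_{34}$, we obtain
\begin{equation}\label{e:hex}
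s_{23}\ge(1+O(\eps))\,s_{12}\,s_{34}\,\frac{w_{l_5}}{w_{l_4}} .
\end{equation}

The left side of \eqref{e:hex} is $O(\eps^{\gamma_t})$ by \eqref{e:slope}. The nodes $\nu(l_1,l_2)$ and $\nu(l_3,l_4)$ are proper ancestors of $t$, so $s_{12}s_{34}\ge\eps^{\gamma_t/3}$. Further, $w_{l_5}/w_{l_4}$ is the product of the numbers $\eps^{1+\gamma_u}$ over $l_4-1\le u\le l_5-2$. All these $u$ satisfy $u\ge\nu(l_3,l_4)$, while $t$ is in the left subtree of $\nu(l_3,l_4)$. So they have distinct ranks smaller than $\pi(t)$, and $\sum(1+\gamma_u)\le2\gamma_t/5$. The right side of \eqref{e:hex} is therefore at least $(1+O(\eps))\eps^{11\gamma_t/15}$. This is a contradiction for small $\eps$.
\end{proof}

The planar case of Theorem~\ref{th:lower} follows. Let $h=\lfloor k/4\rfloor\ge1$. Replace each point of $P$ by $r-2$ consecutive points very close to it, in general position. Finitely many compact sets without a common point keep this property under small perturbations. So an $r$-good subsequence of the new sequence yields an $r$-good $(r-2)$-walk in $P$ of the same length. Lemma~\ref{l:plane} with $\rho=r$ gives
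\[
N(2,3r-2+k,r)>(r-2)\,2^{2^{\lfloor k/4\rfloor}}\qquad(r\ge3,\ k\ge4).
\]

\section{Proof of Theorem~\ref{th:lower}, last part}\label{sec:step}

We need the following form of the main theorem of \cite{BMP}. It is the combination of Theorem~1.2 and Lemma~2.1 there.

\begin{theorem}[B\'ar\'any, Matou\v sek, P\'or]\label{th:bmp}
For every $j\ge2$ there is $M(j)$ with the following property. Suppose a sequence in general position in $\rr^{j+1}$ is order-type homogeneous, and its projection to the first $j$ coordinates is in general position. Then the projected sequence is the union of at most $M(j)$ order-type homogeneous runs of consecutive terms.
\end{theorem}

Let $P=(p_1,\dots,p_L)$ be in general position in $\rr^d$, $d\ge1$, with increasing first coordinates. Following \cite{EMRS}, let $P^+$ consist of the $2^L$ points
\[
\sum_{j=1}^L\alpha_j\eps^j\hat p_j\in\rr^{d+1},\qquad\alpha\in\{0,1\}^L .
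\]
We move them by at most $\eps^{L+1}$ so that $P^+$ and all its coordinate projections are in general position. Here $\eps$ is small, and implied constants depend only on $P$. If $y$ precedes $y'$ in $P^+$ and $j=\delta(y,y')$, then
\begin{equation}\label{e:diff}
y'-y=\eps^j(\hat p_j+O(\eps)).
\end{equation}
In particular $P^+$ again has increasing first coordinates.

\begin{lemma}\label{l:run}
There is $M=M(d)$ such that every order-type homogeneous subsequence of $P^+$ of length $\ell$ contains a run $z_1,\dots,z_{\ell'}$ of $\ell'\ge\ell/M$ consecutive terms, listed forwards or backwards, for which $\delta(z_i,z_{\ell'})$ is strictly increasing in $i$.
\end{lemma}

\begin{proof}
Applying Theorem~\ref{th:bmp} $d-1$ times, we get such a long run whose projection to the first two coordinates is order-type homogeneous. By \eqref{e:diff}, the orientation of the projection of an increasing triple $y,y',y''$ is the sign of $\delta(y',y'')-\delta(y,y')$. So the values of $\delta$ on consecutive pairs of the run are strictly monotone. List the run so that they increase, and use \eqref{e:delta}.
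\end{proof}

\begin{lemma}\label{l:step}
If $\eps$ is small enough in terms of $P$, the following holds for all $\kappa\ge r\ge2$. If all $r$-good $2\kappa$-walks in $P$ have length at most $\Lambda$, then all $r$-good $\kappa$-walks in $P^+$ have length at most $C(\Lambda+\kappa)$.
\end{lemma}

\begin{proof}
Take an $r$-good $\kappa$-walk of length $m$ in $P^+$, and call every $\kappa$th term a {\sl sample}. The samples are distinct points. By Lemma~\ref{l:pad} with $r'=2$, any $d+3$ samples have the alternating Radon partition. So the samples form an order-type homogeneous sequence. Lemma~\ref{l:run} gives a run of $\ell'\ge\lfloor m/\kappa\rfloor/M$ samples. It suffices to prove $(\ell'-3)\kappa\le\Lambda$, so assume $\ell'\ge3$.

List the part of the walk between the ends of this run, in the direction given by Lemma~\ref{l:run}, as $z_0,z_1,\dots,z_{(\ell'-1)\kappa}$. Let $z^*$ be its last term, and put $j_i=\delta(z_i,z^*)$. These numbers are nondecreasing by \eqref{e:delta}, and they increase strictly along the multiples of $\kappa$. Hence the points $p_{j_i}$, $0\le i\le(\ell'-3)\kappa$, form a $2\kappa$-walk in $P$. We show that it is $r$-good.

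Take $n(r,d)$ of these indices and a rainbow partition of them. Let $x$ be the last of the indices, and let $A_1$ be its class. Add the last $r-1$ indices of $z_0,\dots,z^*$, one to each class other than $A_1$. The added indices $i$ are at least $(\ell'-2)\kappa$, so they satisfy $j_i>j_x$. We now have a rainbow partition of $n(r,d+1)$ terms $z_i$, and its convex hulls have a common point $v$.

Translate, and if necessary multiply by $-1$, so that $z^*=0$ and $z_i=\eps^{j_i}(\hat p_{j_i}+O(\eps))$ whenever $z_i\ne z^*$. Since $v$ lies in the convex hull of the class $A_1$, its first coordinate satisfies $v_1\ge\eps^{j_x}/2$. The added points are therefore $O(\eps v_1)$. For each original class $A$ it follows that
\[
v/v_1=\sum_{i\in A}\mu_i(\hat p_{j_i}+O(\eps))+O(\eps),\qquad\mu_i\ge0 .
\]
The first coordinate shows that $\sum\mu_i=1+O(\eps)$. So $v/v_1$ is within distance $O(\eps)$ of $\conv\{\hat p_{j_i}:i\in A\}$, for every $A$. There are only finitely many families of subsets of $P$. By compactness, if $\eps$ is small enough in terms of $P$, these convex hulls have a common point.
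\end{proof}

Start with the sequence of Lemma~\ref{l:plane}, and apply Lemma~\ref{l:step} $d-2$ times. We obtain $\twr_{d+1}(h)$ points in general position in $\rr^d$ such that, for all $\kappa\ge r\ge3$, every $r$-good $\kappa$-walk has length at most $C_1(h+\kappa)$, where $C_1=C_1(d)$. In particular every $r$-good subsequence has length at most $C_1(h+r)$. For $k>2C_1r$ choose $h=\lfloor k/(2C_1)\rfloor$. Then
\[
N(d,n+k,r)>\twr_{d+1}(h)\ge r\cdot\twr_{d+1}(ck),
\]
where the last step uses $h\ge r$. This finishes the proof of Theorem~\ref{th:lower}. \qed

\section{Proof of Theorem~\ref{th:seq}, the lower bound}\label{sec:seqlower}

Let $d=D-1\ge1$. Call a sequence in $\rr^d$ {\sl spread} if it is order-type homogeneous and satisfies the following condition. Take any subsequence of length $d+3$ and any four consecutive terms $a,b,c,e$ of that subsequence, and let $I$ be the set of its other $d-1$ terms. Then the volumes of the simplices satisfy
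\begin{equation}\label{e:spread}
\vol(I,a,c)\vol(I,b,e)\ge(q+1)^2\vol(I,a,b)\vol(I,c,e).
\end{equation}
This property is preserved by reversing the order.

Suppose an invertible matrix maps $\hat p_1,\dots,\hat p_m$ to a $q$-pseudo-geometric sequence, and let $f_1,\dots,f_D$ be the resulting chain of positive functionals. Choose $s\ge7$ with $2^s\ge2D!$, and keep every $s$th point. By Lemma~\ref{l:diag} the remaining points are order-type homogeneous. If $t-1$ terms of $I$ precede $a$, the same lemma gives
\[
\frac{\vol(I,a,c)\vol(I,b,e)}{\vol(I,a,b)\vol(I,c,e)}\ge\frac19\cdot\frac{f_{t+1}(\hat c)/f_t(\hat c)}{f_{t+1}(\hat b)/f_t(\hat b)}\ge\frac{q^s}9\ge(q+1)^2 .
\]
So they form a spread sequence. It is therefore enough to construct, for each $h\ge1$, at least $\twr_D(h\log q)$ points in general position in $\rr^d$ whose spread subsequences have length at most $Ch$.

For $d=1$ take $1,2,\dots,\lceil q^h\rceil$. If $g,g',g''$ are three consecutive differences of a spread subsequence, then $(g+g')(g'+g'')\ge(q+1)^2gg''$. This implies $g'\ge q\min\{g,g''\}$. Moving away from a largest difference in either direction, the differences thus shrink by a factor at least $q$ at every step after the first. They lie between $1$ and $q^h$, so the subsequence has length at most $2h+4$.

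Now pass from $P\subset\rr^d$ to $P^+$. Given a spread subsequence of $P^+$ of length $\ell$, take the run $z_1,\dots,z_{\ell'}$ of Lemma~\ref{l:run}, and put $j_i=\delta(z_i,z_{\ell'})$. By \eqref{e:diff}, for every set $J\subset[\ell'-1]$ of size $d+1$,
\[
\det(z_i-z_{\ell'})_{i\in J}=\pm\eps^{\sum_{i\in J}j_i}\big(\det(\hat p_{j_i})_{i\in J}+O(\eps)\big),
\]
with a sign that does not depend on $J$. So $p_{j_1},\dots,p_{j_{\ell'-1}}$ is order-type homogeneous. Apply \eqref{e:spread} in $P^+$ with $z_{\ell'}\in I$. The powers of $\eps$ cancel, so the points $p_{j_i}$ satisfy \eqref{e:spread} up to a factor $1+O(\eps)$. Only finitely many such inequalities can be formed from $P$, so for $\eps$ small in terms of $P$ and $q$ they hold exactly. Thus $P$ has a spread subsequence of length at least $\ell/M-1$.

After $d-1$ steps we have at least $\twr_d(q^h)=\twr_D(h\log q)$ points whose spread subsequences have length at most $Ch$. This finishes the proof of Theorem~\ref{th:seq}. \qed

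\end{document}
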